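\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fk}{\mathfrak k}
\newcommand{\bT}{\mathbf T}
\newcommand{\KK}{\mathbb K}
\newcommand{\FF}{\mathbb F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\hR}{\widehat R}
\newcommand{\hF}{\widehat F}
\newcommand{\ii}{\mathsf i}
\newcommand{\jj}{\mathsf j}
\newcommand{\id}{\mathrm{id}}

\title{Quantum Dynamical coBoundary Equation\\ for generalized Belavin--Drinfeld triples}
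\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A generalized Belavin--Drinfeld triple $T:\Gamma_1\to\Gamma_2$ of a semisimple Lie algebra $\fg$ defines a dynamical cocycle $F(\lambda)$ of $U_q(\fg)$, due to Etingof, Schedler and Schiffmann. For $\fg=sl(n+1)$ and $T=\id$, Buffenoir, Roche and Terras solved the Quantum Dynamical coBoundary Equation
\[
F(\lambda)=\Delta(M(\lambda))\,J\,M_2(\lambda)^{-1}M_1(\lambda+h_2)^{-1},
\]
where $J$ is a constant cocycle, and they asked what happens for other triples.

We answer this question for every $\fg$, every triple and every $q$ which is not a root of unity. A meromorphic solution exists if and only if some union of components of type $A$ of $\Gamma_1$ meets every cycle of $T$ and meets no orbit of $T$ twice. In that case $M$ can be taken to be an explicit product of $q$-exponentials. Otherwise even the dynamical $R$-matrix cannot be gauged to a constant one. More generally, we determine all the subspaces to which the dynamical variable can be reduced.
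\end{abstract}

\section{Introduction}

\subsection{Origin of the problem}

Some solutions of the dynamical Yang--Baxter equation lose their dependence on the dynamical variable under a gauge transformation which is not of weight zero. Babelon \cite{Bab} found a universal transformation of this kind for $sl(2)$, and Cremmer and Gervais \cite{CG} found one in the vector representation of $sl(n+1)$. Balog, D\k{a}browski and Feh\'er \cite{BDF} showed that the standard classical dynamical $r$-matrix admits none outside type $A$.

The main theorem of Buffenoir, Roche and Terras \cite{BRT1} states that the standard dynamical cocycle \cite{ABRR} of $U_q(sl(n+1))$ is a dynamical coboundary, the constant cocycle being that of Cremmer and Gervais. The same authors then treated the affine algebra $A_n^{(1)}$ \cite{BRT2}. More recently, Kalmykov \cite{Ka} obtained the rational version for $gl(N)$ from Whittaker reduction.

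The standard cocycle belongs to a much larger family. Schiffmann \cite{Sc} classified dynamical $r$-matrices by generalized Belavin--Drinfeld triples, and Etingof, Schedler and Schiffmann (ESS) \cite{ESS} quantized them. Gauge transformations of weight zero make these $r$-matrices constant exactly when the triple has no cycle \cite{Sc}. The coboundary equation for an arbitrary triple is listed as an open problem in the conclusion of \cite{BRT1}, and to our knowledge it has remained open.

\subsection{Results and plan of the article}

Our main result, Theorem~\ref{main}, solves this problem. It also covers partial reductions, in which $J$ keeps some of the dynamical variables. The existence theorem of \cite{BRT1} is the case $\fg=sl(n+1)$, $T=\id$. The negative part holds at a fixed value of $q$, with no assumption on a classical limit of $M$ or on the form of $J$.

Sections~\ref{secU} and \ref{secF} introduce the cocycles and state the theorem. Section~\ref{secG} reduces the coboundary equation to commutation relations between a few difference operators. Section~\ref{secC} solves these relations and gives $M$. Section~\ref{secO} proves the converse. Its main point is that, for any solution $M$, the element $M(\lambda)M(\mu)^{-1}$ has a Gauss decomposition over a ring of difference operators. This produces difference operators obeying the relations of a quantum group, and a lemma on Newton polytopes, proved in the Appendix, forces type $A$.

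Several ideas come from earlier work. The product form of the Gauss factors, the hexagon relation and its proof by fusion are taken from \cite{BRT1,BRT2}, and the ``if'' part of Theorem~\ref{gauss} is a version of the sufficient conditions found there. The use of Sevostyanov's characters \cite{Se} follows \cite{BRT2}, and the method of two commuting linear equations follows \cite{ESS}. Difference operators were attached to vertex-IRF transformations in \cite{EN}. The passage from $C^\pm$ to $L^\pm$ below resembles the Poisson maps of \cite{GSV}.

\section{Results on Twisted Quantum Enveloping Algebras}\label{secU}

\subsection{Conventions and characters}

Let $\fg$ be a complex semisimple Lie algebra with simple roots $\Gamma\subset\fh^*$. We normalize $(\,,)$ so that short roots have square length $2$, and we view elements of $\fh$ as linear forms on $\fh^*$. The number $q\in\mathbb C^\times$ is not a root of unity, a logarithm of $q$ is fixed, and $q_\alpha=q^{(\alpha,\alpha)/2}$.

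Let $V_\Lambda$ be the irreducible finite dimensional $U_q(\fg)$-module of type $1$ with highest vector $v_\Lambda$, and let $\xi_\Lambda$ be the coordinate along $v_\Lambda$. For an algebra $A$ we put $U^c[A]=\prod_\Lambda\mathrm{End}(V_\Lambda)\otimes A$ and $U^c=U^c[\mathbb C]$. Elements with several tensor factors, or \emph{legs}, are defined in the same way. The operator $\varphi(h)$ acts by $\varphi(\nu)$ on vectors of weight $\nu$. The coproduct is
\[
\Delta(e^0_\alpha)=e^0_\alpha\otimes q^{(\alpha,h)}+1\otimes e^0_\alpha,\qquad
\Delta(f^0_\alpha)=f^0_\alpha\otimes1+q^{-(\alpha,h)}\otimes f^0_\alpha .
\]
We use three standard facts (see \cite{Ja}).
\begin{itemize}
\item[(F1)] The $R$-matrix is $R=q^{(h_1,h_2)}\hR^0$ with $\hR^0=\sum_{\gamma\in\mathbb N\Gamma}\hR^0_\gamma$. Here $\hR^0_\gamma=\sum r_{II'}\,e^0_I\otimes f^0_{I'}$, a sum over words of weight $\gamma$, is a nondegenerate tensor, and the $r_{II'}$ depend only on the scalar products of the letters. We scale $f^0_\alpha$ so that $\hR^0_\alpha=e^0_\alpha\otimes f^0_\alpha$.
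\item[(F2)] The map $u\mapsto\xi_\Lambda u$ from the algebra of the $e^0_\alpha$ to $V_\Lambda^*$ is onto. It is injective in any given height when $\Lambda$ is \emph{large}, meaning that all $(\Lambda,\alpha)$ are large. The same holds for $u\mapsto uv_\Lambda$ on the algebra of the $f^0_\alpha$.
\item[(F3)] $R_{21}R$ acts by a scalar on each irreducible component of $V_\Lambda\otimes V_{\Lambda'}$, and its value on $V_{\Lambda+\Lambda'}$ occurs on no other component.
\end{itemize}

For a bilinear form $Z$ on $\fh^*$ write $q^Z=q^{Z(h_1,h_2)}$ and set
\begin{align*}
&b(\nu,\eta)=(\nu,\eta)+Z(\nu,\eta)-Z(\eta,\nu),\qquad
e_\alpha=e^0_\alpha q^{Z(h,\alpha)},\qquad f_\alpha=q^{-Z(\alpha,h)}f^0_\alpha,\\
&\Delta_Z=q^{-Z}\Delta(\cdot)q^{Z},\qquad \hR=q^{-Z}\hR^0q^Z,\qquad
R_Z=(q^Z)_{21}^{-1}Rq^Z=q^b\hR .
\end{align*}
Let $U^+$ and $U^-$ be the algebras generated by the $e_\alpha$ and by the $f_\alpha$. For a word $I=(\alpha_1,\dots,\alpha_n)$ of weight $\gamma$,
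\begin{equation}\label{words}
e_I=q^{\zeta(I)}e^0_Iq^{Z(h,\gamma)},\qquad f_I=q^{-\zeta(I)}q^{-Z(\gamma,h)}f^0_I,\qquad
\zeta(I)=\sum_{k<l}Z(\alpha_l,\alpha_k).
\end{equation}
Thus $\hR_\gamma=\sum r_{II'}q^{\zeta(I')-\zeta(I)}e_I\otimes f_{I'}$ is a nondegenerate element of $U^+_\gamma\otimes U^-_{-\gamma}$. For $\alpha\ne\beta$ and $n=1-2(\alpha,\beta)/(\alpha,\alpha)$, the Serre relation becomes
\begin{equation}\label{serre}
\sum_{k=0}^n(-1)^k\begin{bmatrix}n\\k\end{bmatrix}_{q_\alpha}
q^{k(b(\alpha,\beta)-(\alpha,\beta))}f_\alpha^{n-k}f_\beta f_\alpha^k=0 .
\end{equation}
For $u\in U^+_\gamma$ and $v\in U^-_{-\gamma}$ define algebra morphisms
\[
\jj(u)=u\otimes q^{b(h,\gamma)},\quad \ii(u)=1\otimes u,\qquad
\jj(v)=q^{-b(\gamma,h)}\otimes v,\quad \ii(v)=v\otimes1 .
\]
On the generators $\Delta_Z=\jj+\ii$. The morphism $\bar\Delta=\hR\,\Delta_Z(\cdot)\,\hR^{-1}$ satisfies
\begin{equation}\label{bar}
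\bar\Delta(e_\alpha)=e_\alpha\otimes q^{-b(\alpha,h)}+1\otimes e_\alpha .
\end{equation}

\begin{definition}[Characters]
Let $B$ be an algebra. An element $G$ of $\prod_\gamma U^+_\gamma\otimes B$ or of $\prod_\gamma U^-_{-\gamma}\otimes B$ is a \emph{character} if its part of height zero is $1$ and $\Delta_Z(G)=\jj(G)\,\ii(G)$. Its \emph{coefficients} $G_\alpha\in B$ are the coefficients of $e_\alpha$, respectively $f_\alpha$.
\end{definition}

By quasitriangularity, $\hR$ is a character in each of its legs. By nondegeneracy, the characters in $U^+$ are therefore the elements $(\id\otimes\chi)\hR$ with $\chi:U^-\to B$ an algebra morphism, and similarly in $U^-$. So a character is determined by its coefficients, and the coefficients of a character in $U^+$ satisfy \eqref{serre}.

A product $GG'$ of characters is a character as soon as $\ii(G)$ commutes with $\jj(G')$. This holds if, for all $\alpha,\beta$,
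\begin{equation}\label{rule}
G_\beta G'_\alpha=q^{b(\beta,\alpha)}G'_\alpha G_\beta\quad(\text{in }U^+),\qquad
G_\beta G'_\alpha=q^{b(\alpha,\beta)}G'_\alpha G_\beta\quad(\text{in }U^-).
\end{equation}
Let $\exp_\alpha(u)=\sum_nu^n/\prod_{k=1}^n(1+q_\alpha^{-2}+\dots+q_\alpha^{2-2k})$. We have $\exp_\alpha(u+u')=\exp_\alpha(u)\exp_\alpha(u')$ when $uu'=q_\alpha^2u'u$. Hence $\exp_\alpha(e_\alpha x)$ and $\exp_\alpha(f_\alpha x)$ are characters for every $x\in B$.

\subsection{Generalized Belavin--Drinfeld data}

A \emph{generalized Belavin--Drinfeld triple} is a bijection $T:\Gamma_1\to\Gamma_2$ between subsets of $\Gamma$ which preserves scalar products. Its \emph{orbits} are the classes of the equivalence relation on $\Gamma$ generated by $\alpha\sim T\alpha$. Its \emph{cycles} are the orbits contained in $\Gamma_1$. For a cycle $O$ we put $t_O=\sum_{\alpha\in O}(\alpha,\cdot)\in\fh$.

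\begin{definition}[Datum]
A \emph{datum} $\bT=(T,\fl,Z,s)$ consists of a triple $T$, a subspace $\fl\subset\fh$ called the \emph{base}, a bilinear form $Z$ and numbers $s_\alpha\in\mathbb C^\times$ $(\alpha\in\Gamma_1)$, such that for all $\alpha\in\Gamma_1$
\begin{equation}\label{datum}
(T\alpha-\alpha)|_\fl=0,\qquad w_\alpha:=b(\cdot,T\alpha)+b(\alpha,\cdot)\in\fl .
\end{equation}
For $\lambda\in\fl^*$ we put $z_\alpha(\lambda)=s_\alpha q^{w_\alpha(\lambda)}$. We extend $w$ additively and $z$ multiplicatively to $\mathbb N\Gamma_1$.
\end{definition}

Weights are tacitly restricted to $\fl$ when they shift $\lambda$. If $\fl^\perp\subset\fh^*$ is the annihilator of $\fl$, the second condition in \eqref{datum} reads
\begin{equation}\label{datum2}
b(\nu,T\alpha-\alpha)=-2(\nu,\alpha)\qquad(\nu\in\fl^\perp).
\end{equation}
For a cycle $O$ we have $\sum_{\alpha\in O}w_\alpha=2t_O$, so $t_O\in\fl$.

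The Chevalley involution, combined with the exchange of the two legs, preserves $\Delta$ and $R$. It exchanges the $+$ and $-$ versions of the constructions below, replacing $Z$ by its transpose and $T$ by $T^{-1}$, and rescaling the $s_\alpha$. We call this the \emph{mirror symmetry}, and we often write out only the $+$ version of a proof.

\begin{lemma}\label{theta}
For a word $I=(\alpha_1,\dots,\alpha_n)$ in $\Gamma_1$ let $\omega(I)=\sum_{k<l}w_{\alpha_k}(\alpha_l)$. There are linear maps $\theta^\pm:U^\pm\to U^\pm$ with
\[
\theta^+(e_I)=q^{-\omega(I)}e_{TI},\qquad\theta^-(f_{TI})=q^{-\omega(I)}f_I,
\]
which vanish on all other words. Moreover $(\theta^+\otimes\id)\hR_\gamma=(\id\otimes\theta^-)\hR_{T\gamma}$ for $\gamma\in\mathbb N\Gamma_1$.
\end{lemma}

\begin{proof}
For $\alpha,\beta\in\Gamma_1$ we have $w_\alpha(\beta)-w_\beta(\alpha)=w_\alpha(T\beta)-w_\beta(\alpha)=b(T\beta,T\alpha)-b(\beta,\alpha)$. So $Z(\beta,\alpha)+w_\alpha(\beta)-Z(T\beta,T\alpha)$ is symmetric in $\alpha,\beta$, and $c=\zeta(I)+\omega(I)-\zeta(TI)$ depends only on the weight of $I$. Through \eqref{words}, the maps $\theta^\pm$ become $e^0_I\mapsto q^{-c}e^0_{TI}$ and $f^0_{TI}\mapsto q^{-c}f^0_I$. These are well defined because $T$ is an isometry, and the last assertion follows from (F1).
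\end{proof}

\section{Results on Dynamical coCycles}\label{secF}

\subsection{The linear equations}

Let $B$ be an algebra with an embedding $\varphi\mapsto\varphi(m)$ of the field of meromorphic functions on $\fl^*$. Let $B_\gamma$ be the set of $y\in B$ with $\varphi(m)y=y\varphi(m-\gamma)$ for all $\varphi$. On the algebras $\prod_\gamma U^+_\gamma\otimes B_\gamma$ and $\prod_\gamma B_\gamma\otimes U^-_{-\gamma}$ define, for $u\in U^+_\gamma$ and $v\in U^-_{-T\gamma}$ with $\gamma\in\mathbb N\Gamma_1$,
\[
\Phi^+(u\otimes y)=\theta^+(u)\otimes y\,z_\gamma(m),\qquad
\Phi^-(y\otimes v)=y\,z_\gamma(m)\otimes\theta^-(v),
\]
and put $\Phi^\pm=0$ in the other weights. These maps are algebra endomorphisms. Indeed $\theta^+(uu')=q^{-w_\gamma(\gamma')}\theta^+(u)\theta^+(u')$ for $u'\in U^+_{\gamma'}$, and the same factor appears when $z_\gamma(m)$ is moved across $B_{\gamma'}$.

\begin{lemma}\label{unique}
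If the part of height zero of $G$ is $1$, the equation $\Xi=G\,\Phi^\pm(\Xi)$ has exactly one solution with a prescribed part $\Xi_0$ of height zero. It is obtained from $G$ and $\Xi_0$ by sums, products, applications of $\Phi^\pm$, and right multiplications of individual terms by functions of $m$.
\end{lemma}

\begin{proof}
By induction on the height, it suffices to invert $1-\Phi^+$ in each positive height. Let $N\ge|\Gamma|$ be a multiple of the lengths of all cycles. Then $(\Phi^+)^N$ kills $e_I\otimes y$ unless all letters of $I$ lie in cycles. In that case it multiplies this term on the right by a constant times $q^{w(m)}$, where $w$ is a nonempty sum of elements $2t_O$. This function is not constant. So $1-(\Phi^+)^N$ is inverted by right multiplications, and the inverse of $1-\Phi^+$ is $\sum_{k<N}(\Phi^+)^k\,(1-(\Phi^+)^N)^{-1}$.
\end{proof}

\begin{definition}[Cocycle of a datum]
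Let $\hF(\lambda)$ be the solution, with part of height zero $1$, of
\begin{equation}\label{lin+}
\hF=\Phi^+(\hR\,\hF),\qquad m=\lambda+h_2 .
\end{equation}
We put $F_\bT(\lambda)=q^Z\hF(\lambda)$ and $R_\bT(\lambda)=F_\bT(\lambda)_{21}^{-1}R\,F_\bT(\lambda)$.
\end{definition}

The element $\hF$ is a series of terms $u\otimes v\,\varphi(\lambda+h_2)$, where $u\in U^+$ and $v\in U^-$ have equal heights and opposite $\fl$-weights. In particular
\begin{equation}\label{tri}
\hF\,(v_\Lambda\otimes\id)=v_\Lambda\otimes\id,\qquad(\id\otimes\xi_\Lambda)\,\hF=\id\otimes\xi_\Lambda .
\end{equation}
The substitution $\lambda\mapsto\lambda-h_1-h_2$ identifies the algebra of such series with the algebra of series of terms $u\,\varphi(\lambda-h_1)\otimes v$. So both $\Phi^+$ and $\Phi^-$ act on it. They commute, and $\Phi^+(\hR)=\Phi^-(\hR)$ by Lemma~\ref{theta}. The two maps $\Xi\mapsto\Phi^\pm(\hR\,\Xi)$ therefore commute, and uniqueness gives
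\begin{equation}\label{lin-}
\FF=\Phi^-(\hR\,\FF),\qquad m=\lambda-h_1,\qquad\text{where }\FF=\hF(\lambda-h_1-h_2).
\end{equation}

\begin{rem}[The ESS datum]
Let $\fl_T$ be the common kernel of the $T\alpha-\alpha$. Identify $\fh$ with $\fh^*$, let $\bar\nu$ be the orthogonal projection of $\nu$ on $\fl_T$, and extend $T$ to the isometry which fixes $\fl_T$ \cite[\S3.1]{ESS}. Let $Z$ vanish when either argument is in $\fl_T$ and satisfy $Z(T\nu-\nu,\eta)=(\nu-\bar\nu,\eta)$. Then $w_\alpha=2\bar\alpha$. With $s_\alpha=q^{-(\bar\alpha,\bar\alpha)}$ we obtain the \emph{ESS datum} of $T$, with base $\fl_T$.

The twist of \cite[Proposition 3.1]{ESS} is the solution with leading term $q^Z$ of
\[
\mathcal J=(T\,\mathrm{Ad}\,e^{-\lambda}\otimes1)\big(R\,\mathcal J\,q^{-(\bar h_1,\bar h_2)}\big),\qquad q=e^{\hbar/2}.
\]
Replace $\lambda$ by $-\hbar(\lambda+\frac12(h_1+h_2))$ and write $\mathcal J=q^Z\hF$. The equation then says that $\hF$ is the image of $\hR\hF$ under $u\otimes y\mapsto T(u)\otimes y\,q^{2(\lambda+h_2,\bar\gamma)-(\bar\gamma,\bar\gamma)}$, and this map is $\Phi^+$. So $F_\bT$ is the ESS twist. For $T=\id_\Gamma$ it is the standard cocycle $F(x)$ of \cite{BRT1}, with $x_i=q^{\lambda(h_{\alpha_i})}$.
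\end{rem}

Every $F_\bT$ satisfies the Quantum Dynamical coCycle Equation
\begin{equation}\label{qdce}
(\Delta\otimes\id)(F(\lambda))\,F_{12}(\lambda+h_3)=(\id\otimes\Delta)(F(\lambda))\,F_{23}(\lambda).
\end{equation}
This is deduced from \cite{ESS} in Remark~\ref{cocycle}. It is not used in our proofs.

\subsection{The Quantum Dynamical coBoundary Problems}

Fix a datum $\bT$ and a subspace $\fk\subset\fl$. A \emph{gauge} is a function $M:\fl^*\to U^c$ which commutes with $\fk$ and is meromorphic and generically invertible on each module.

\begin{problem}[Strong problem]
Find a gauge $M$ and a function $J$ on $\fk^*$ such that
\begin{equation}\label{strong}
F_\bT(\lambda)=\Delta(M(\lambda))\,J(\lambda|_\fk)\,M_2(\lambda)^{-1}M_1(\lambda+h_2)^{-1}.
\end{equation}
\end{problem}

\begin{problem}[Weak problem]
Find a gauge $M$ and a function $R'$ on $\fk^*$ such that
\begin{equation}\label{weak}
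R_\bT(\lambda)\,M_1(\lambda+h_2)\,M_2(\lambda)=M_2(\lambda+h_1)\,M_1(\lambda)\,R'(\lambda|_\fk).
\end{equation}
\end{problem}

The coboundary equation is \eqref{strong} with $\fk=0$. We call a subset $X\subset\Gamma_1$ \emph{admissible} if it is a union of connected components of $\Gamma_1$, all of type $A$, and if the restrictions of its roots to $\fl$ are linearly independent. The empty set is admissible. We call $\fl$ \emph{rational} if it is spanned by rational combinations of coroots, as $\fl_T$ is.

\begin{theorem}[Main theorem]\label{main}
Let $\bT$ be a datum with rational base $\fl$, and let $\fk\subset\fl$ be any subspace. The following are equivalent.
\begin{itemize}
\item[(i)] The strong problem has a solution.
\item[(ii)] The weak problem has a solution.
\item[(iii)] There is an admissible set $X$ whose roots vanish on $\fk$, such that $t_O\in\fk$ for every cycle $O$ disjoint from $X$.
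\end{itemize}
When they hold, one can take $J=F_{\bT'}$ for a datum $\bT'$ with base $\fk$.
\end{theorem}

Clearly (i) implies (ii), with $R'=J_{21}^{-1}RJ$. We prove (iii)$\Rightarrow$(i) in Section~\ref{secC} and (ii)$\Rightarrow$(iii) in Section~\ref{secO}.

\begin{corollary}
The least dimension of a subspace $\fk$ for which the problems can be solved is the least number of cycles missed by an admissible set. The ESS cocycle of $T$ is a dynamical coboundary if and only if some union of components of type $A$ of $\Gamma_1$ meets every cycle and meets no orbit twice.
\end{corollary}

\begin{proof}
The $t_O$ are linearly independent. An admissible set is orthogonal to the rest of $\Gamma_1$, so its roots vanish on $t_O$ for each cycle $O$ that it misses. This gives the first assertion. For the second, note that roots in the same orbit agree on $\fl_T$, and that one root from each orbit gives a basis of $\fl_T^*$.
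\end{proof}

\begin{rem}[Examples]
We take $\fg$ simple and use the ESS data.
\begin{enumerate}
\item For $T=\id_{\Gamma_1}$, the cocycle is a coboundary exactly when all components of $\Gamma_1$ are of type $A$. For the standard cocycle, the only reduction with $\fk\ne\fh$ is $\fk=0$ in type $A$.
\item If $T$ is a nontrivial automorphism of $\Gamma$, no variable can be removed, even in type $A$.
\item If $\Gamma_1$ consists of two orthogonal diagrams of type $A_n$ and $T$ is an involution exchanging them, the cocycle is a coboundary.
\item In $D_4$ with central node $\alpha_2$, the triple $\alpha_2\mapsto\alpha_2$, $\alpha_1\mapsto\alpha_3$ gives a coboundary. If we add $\alpha_3\mapsto\alpha_4$, one variable must remain. So the answer does not depend only on the cycles.
\end{enumerate}
\end{rem}

\section{Gauss Decomposition of the coBoundary Equation}\label{secG}

\subsection{Difference operators}

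Fix two data $\bT$ and $\bT'$. Objects attached to $\bT'$ carry a prime. In this section the $+$ constructions refer to $\bT'$ and the $-$ constructions to $\bT$.

Let $\Sigma\subset\fl^*\times\fl'^*$ be a linear subspace containing $(\nu|_\fl,\nu|_{\fl'})$ for all $\nu\in\fh^*$. We write its points as $(\lambda,\mu)$. Let $\KK$ be the field of meromorphic functions on $\Sigma$, and let
\[
A=\bigoplus_{\sigma\in\Sigma}\KK S_\sigma,\qquad S_\sigma\varphi=\varphi(\cdot+\sigma)S_\sigma ,
\]
be the ring of difference operators. For weights $\delta,\gamma$ let $A_{\delta,\gamma}=\KK S_\sigma$ if $\sigma=(\delta|_\fl,\gamma|_{\fl'})$ lies in $\Sigma$, and $A_{\delta,\gamma}=0$ otherwise. Nonzero elements of $A_{\delta,\gamma}$ are invertible.

With $B=U^c[A]$, let $\cE^+=\prod U'^+_\gamma\otimes B_\gamma$ for $m=\mu$, and $\cE^-=\prod B_\delta\otimes U^-_{-\delta}$ for $m=\lambda$. Comparing components of fixed weights in the two legs gives
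\[
\cN:=\cE^+\cap\cE^-=\prod_{\gamma,\delta}U'^+_\gamma\otimes U^-_{-\delta}\otimes A_{\delta,\gamma}.
\]
Let $\cN^+$ and $\cN^-$ be the subalgebras $\delta=0$ and $\gamma=0$. Their elements have a single leg. The endomorphisms $\Phi^+$ and $\Phi^-$ of $\cN$ commute, and $\Phi^\pm$ fixes $\cN^\mp$ pointwise.

\begin{definition}[Diagonal factor]
An element $d\in U^c[A]$ is a \emph{diagonal factor} if it acts on the space of weight $\nu$ of each $V_\Lambda$ by a nonzero element of $A_{-\nu,-\nu}$, acts by $1$ on $V_0$, and satisfies
\[
d_2\,\hR'\,d_2^{-1}=d_1^{-1}\hR\,d_1=:\cR .
\]
\end{definition}

We have $d\,\varphi(\mu+h)\,d^{-1}=\varphi(\mu)$ and $d^{-1}\varphi(\lambda-h)\,d=\varphi(\lambda)$. Hence $\cR\in\cE^+\cap\cE^-=\cN$. We write $\cR=1+\sum_\alpha e'_\alpha\otimes f_\alpha\,a_\alpha+\cdots$. Up to a constant, $a_\alpha\in A_{\alpha,\alpha}$ is $d_{\rho-\alpha}d_\rho^{-1}$, computed in $V_\rho$, where $\rho$ is the half sum of the positive roots.

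For $L^\pm\in\cN^\pm$ with constant term $1$ we define
\begin{align*}
&C^+=L^+\Phi^+(L^+)^{-1}=1+\textstyle\sum_\alpha e'_\alpha x_\alpha+\cdots,&
&Q^+=\Delta_{Z'}(L^+)\,\hF'(\mu)\,(L^+_2)^{-1},\\
&C^-=L^-\Phi^-(L^-)^{-1}=1+\textstyle\sum_\beta f_\beta y_\beta+\cdots,&
&Q^-=\Delta_Z(L^-)\,\FF\,(L^-_1)^{-1}.
\end{align*}
By Lemma~\ref{unique}, any $C^\pm\in\cN^\pm$ with constant term $1$ comes from a unique $L^\pm$.

\begin{theorem}[Equation for the Gauss factors]\label{gauss}
Let $d$ be a diagonal factor. The identity
\begin{equation}\label{G}
d_2\,Q^+d_2^{-1}L_2^-=d_1^{-1}Q^-d_1\,L_1^+
\end{equation}
holds if and only if $C^+$ and $C^-$ are characters and, for all $\alpha,\beta\in\Gamma$,
\begin{align}
&d\,x_\alpha d^{-1}=q^{-b'(h,\alpha)}x_\alpha,\qquad d\,y_\beta d^{-1}=q^{-b(\beta,h)}y_\beta,\label{shift}\\
&[x_\alpha,y_\beta]=\delta_{\alpha,T\beta}\,a_\alpha z_\beta(\lambda)-\delta_{\alpha,T'\beta}\,a_\beta z'_\beta(\mu).\label{comm}
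\end{align}
A Kronecker symbol with an undefined index is zero.
\end{theorem}

\subsection{Proof of Theorem~\ref{gauss}}

The proof rests on two lemmas. Put $Y^+=\Delta_{Z'}(L^+)\,\Phi^+(\bar\Delta'L^+)^{-1}$, where $m=\mu+h_2$. The element $L_2^+$ commutes with $m$, so it is fixed by $\Phi^+$. Then \eqref{lin+} gives
\begin{equation}\label{Q}
Q^+=Y^+\,\Phi^+(\hR'Q^+).
\end{equation}
In the same way \eqref{lin-} gives $Q^-=Y^-\Phi^-(\hR Q^-)$, where $m=\lambda-h_1$ and $Y^-=\Delta_Z(L^-)\,\Phi^-(\bar\Delta L^-)^{-1}$.

\begin{lemma}\label{char}
$Y^+$ is a series of terms $\jj(u)\ii(u')a$ with $u,u'\in U'^+$ and $a\in A$. The following are equivalent: (a) its second leg has weight zero; (b) $Y^+=\jj(C^+)$; (c) $C^+$ is a character. The mirror statement holds for $Y^-$.
\end{lemma}

\begin{proof}
We drop the primes of $\bT'$ and the signs $+$. Consider the series of terms $\jj(u)\ii(u')a$, where $u,u'$ have weights $\gamma,\gamma'$ and $a\in A_{0,\gamma+\gamma'}$. They form an algebra, since $\jj(u)\ii(u')=q^{b(\gamma',\gamma)}\ii(u')\jj(u)$. Define
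\[
\Psi\big(\jj(u)\ii(u')a\big)=\ii(u)\,\jj(\theta u')\,a\,z_{\gamma'}(\mu).
\]
Take two terms with weights $(\gamma,\gamma')$ and $(\delta,\delta')$. The image of their product and the product of their images are multiples of the same ordered term. The factors are $q^{-b(\gamma',\delta)-w_{\gamma'}(\delta')}$ and $q^{b(\delta,T\gamma')-w_{\gamma'}(\delta+\delta')}$, which are equal by \eqref{datum}. So $\Psi$ is an algebra endomorphism. On $\cN^+$ we have
\[
\Psi\jj=\ii,\qquad\Psi\ii=\jj\Phi,\qquad\Psi\Delta_Z=\Phi\bar\Delta,\qquad\Psi^2\Delta_Z=\Delta_Z\Phi .
\]
Indeed, each side sends $ua$ to $a$ times an expression independent of $\Sigma$. So we may assume that $\Sigma$ is the full product. Then $\cN^+$ is topologically generated by $\KK$ and the $e_\alpha S_{(0,\alpha)}$, and on these the identities follow from \eqref{bar} and \eqref{datum}.

Thus $Y=\Delta_Z(L)\Psi(\Delta_ZL)^{-1}$ has the stated form, and $Y\Psi(Y)=\Delta_Z(C)$. The projection on the terms with $\gamma'=0$ is multiplicative and sends $Y$ to $\jj(L)\jj(\Phi L)^{-1}=\jj(C)$. So (a) is equivalent to (b), and (b) implies (c).

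Assume (c). Then $Y\Psi(Y)=\jj(C)\Psi(\jj C)$. If $Y\ne\jj(C)$, the lowest component $D$ of the difference has positive height and satisfies $D+\Psi D=0$, so $\Psi^{2N}D=D$. As in the proof of Lemma~\ref{unique}, $\Psi^{2N}$ multiplies each term $\jj(e_I)\ii(e_{I'})a$ of positive height by zero or by a nonconstant function. This forces $D=0$, a contradiction.
\end{proof}

\begin{lemma}[Hexagon relation]\label{hexa}
Assume that $C^\pm$ are characters and that \eqref{shift} holds. Then \eqref{comm} is equivalent to the following identity in $\cN$:
\begin{equation}\label{hex}
C^+\,\Phi^+(\cR)\,C^-=C^-\,\Phi^-(\cR)\,C^+ .
\end{equation}
\end{lemma}

\begin{proof}
The coefficient of $e'_\alpha\otimes f_\beta$ in \eqref{hex} is \eqref{comm}. Conversely, assume \eqref{comm}.

Both $\Phi^-(\cR)$ and $\Phi^+(\cR)$ are images of $\hR'$ under algebra morphisms applied to its second leg. For $\Phi^+(\cR)$ this uses Lemma~\ref{theta}. So both are characters in the first leg. Their nonzero coefficients are $f_\beta a_{T\beta}z_\beta(\lambda)$ at the root $T\beta$, and $f_\beta a_\beta z'_\beta(\mu)$ at the root $T'\beta$, respectively. From \eqref{shift} we get $a_\beta x_\gamma=q^{b'(\beta,\gamma)}x_\gamma a_\beta$. Since $x_\gamma\in A_{0,\gamma}$, it follows that
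\[
x_\gamma\cdot a_\beta z'_\beta(\mu)=q^{b'(\gamma,T'\beta)}a_\beta z'_\beta(\mu)\cdot x_\gamma,\qquad
a_{T\beta}z_\beta(\lambda)\cdot x_\gamma=q^{b'(T\beta,\gamma)}x_\gamma\cdot a_{T\beta}z_\beta(\lambda).
\]
By \eqref{rule}, $C^+\Phi^+(\cR)$ and $\Phi^-(\cR)C^+$ are characters in the first leg, and so is $C^-\Phi^-(\cR)C^+(C^-)^{-1}$. By \eqref{comm}, the coefficients of the first and of the last agree modulo terms of height at least $2$ in the second leg. Hence \eqref{hex} holds modulo such terms.

By mirror symmetry, $C^-\Phi^-(\cR)$ and $C^+\Phi^+(\cR)C^-(C^+)^{-1}$ are characters in the second leg. We have just shown that they have the same coefficients, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gauss}]
Let $\Xi^+\in\cE^+$ and $\Xi^-\in\cE^-$ be the two sides of \eqref{G}. Their parts of height zero in these algebras are $L_2^-$ and $L_1^+$. By \eqref{Q} and its mirror image,
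\begin{equation}\label{Xi}
\Xi^+=d_2Y^+d_2^{-1}\,\Phi^+(\cR\,\Xi^+),\qquad\Xi^-=d_1^{-1}Y^-d_1\,\Phi^-(\cR\,\Xi^-).
\end{equation}
Consider the two maps $H^\pm(\Xi)=C^\pm\Phi^\pm(\cR\,\Xi)$ on $\cN$. They satisfy
\begin{equation}\label{HH}
H^\pm H^\mp(\Xi)=C^\pm\Phi^\pm(\cR)\,C^\mp\cdot\Phi^+\Phi^-(\cR\,\Xi).
\end{equation}

Suppose that $\Xi^+=\Xi^-=\Xi$. Then $\Xi\in\cN$, and \eqref{Xi} gives $d_2Y^+d_2^{-1}\in\cN$. So the second leg of $Y^+$ has weights in $-\mathbb N\Gamma$. By Lemma~\ref{char} it has weight zero, $C^+$ is a character and $Y^+=\jj(C^+)$. Now $d_2\,\jj(C^+)d_2^{-1}$ lies in $\cN^+$, and evaluating its second leg on $V_0$ shows that it equals $C^+$. This gives the first relation of \eqref{shift}. The mirror argument treats $C^-$. Thus $\Xi$ is fixed by $H^+$ and $H^-$. As $\Xi$ is invertible, \eqref{HH} gives \eqref{hex}, hence \eqref{comm}.

Conversely, assume the stated conditions. By Lemma~\ref{char} and \eqref{shift}, the equations \eqref{Xi} become $\Xi^\pm=C^\pm\Phi^\pm(\cR\,\Xi^\pm)$. By Lemma~\ref{unique}, $\Xi^\pm\in\cN$. By Lemma~\ref{hexa} and \eqref{HH}, $H^+$ and $H^-$ commute. So $H^-(\Xi^+)$ is fixed by $H^+$, and its part of height zero in the first leg is $C^-\Phi^-(L^-)=L^-$. By uniqueness, $H^-(\Xi^+)=\Xi^+$. The part of $\Xi^+$ of height zero in the second leg solves $\Xi_0=C^+\Phi^+(\Xi_0)$ with constant term $1$, so it is $L^+$. Uniqueness for $H^-$ now gives $\Xi^+=\Xi^-$.
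\end{proof}

\section{Explicit construction of Quantum Dynamical coBoundaries}\label{secC}

\subsection{The reduced datum}

Let $X$ satisfy condition (iii) of Theorem~\ref{main}. Rationality of $\fl$ is not needed in this section. Number each component of $X$ along its diagram as $\beta_1,\dots,\beta_n$, and put $\beta_i^-=\beta_{i-1}$ for $i>1$. Order $X$ totally so that $\beta^-<\beta$. Let $\Gamma'_1$ be $\Gamma_1$ with the first root of each component of $X$ removed, and define
\[
T'\beta=T\beta\quad(\beta\in\Gamma_1\setminus X),\qquad T'\beta=T(\beta^-)\quad(\beta\in\Gamma'_1\cap X).
\]
This map is injective and preserves scalar products, so it is a triple.

The cycles of $T'$ are the cycles of $T$ disjoint from $X$. Indeed, $X$ meets each orbit of $T$ at most once, because its roots are independent on $\fl$. So the forward $T'$-orbit of $\beta\in X$ can next meet $X$ only at $\beta^-$, and it never returns to $\beta$.

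\begin{lemma}\label{form}
There is a bilinear form $b'$ on $\fh^*$ with symmetric part $(\,,)$ such that:
\begin{itemize}
\item[(a)] $b'=b$ on $\fl^\perp\times\fl^\perp$, and $b'(\beta,\cdot)\in\fl$ for $\beta\in X$;
\item[(b)] $b'(\beta,\alpha)=(\beta,\beta)(\delta_{\alpha,\beta}-\delta_{\alpha,\beta^-})$ for $\alpha,\beta\in X$;
\item[(c)] $b'(\nu,T'\beta-\beta)=-2(\nu,\beta)$ for $\nu\in\fk^\perp$ and $\beta\in\Gamma'_1$.
\end{itemize}
\end{lemma}

\begin{proof}
The space $W=\fl^\perp\oplus\mathbb CX$ lies in $\fk^\perp$ and contains all $T'\beta-\beta$. Conditions (a) and (b), with the symmetric part, define $b'$ on $W\times W$. In particular $b'(\nu,\beta)=2(\nu,\beta)$ for $\nu\in\fl^\perp$ and $\beta\in X$. We check (c) for $\nu\in W$.

Let $\beta\notin X$. For $\nu\in\fl^\perp$, (c) is \eqref{datum2}. For $\nu\in X$ both sides vanish.

Let $\beta\in X$, and write $T'\beta-\beta=(T\beta^--\beta^-)+(\beta^--\beta)$. For $\nu\in\fl^\perp$ the left side of (c) is $-2(\nu,\beta^-)+2(\nu,\beta^--\beta)=-2(\nu,\beta)$. For $\nu\in X$, (c) reduces to $b'(\nu,\beta^-)+b'(\beta,\nu)=0$, which follows from (b).

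For $\nu$ in a complement of $W$ in $\fk^\perp$, we use (c) to define $b'(\nu,\cdot)$ on the span of the $T'\beta-\beta$. The linear relations between these vectors are generated by their sums over the cycles $O$ of $T'$. For such a cycle $t_O\in\fk$, so $t_O(\nu)=0$ and the definition is consistent. The remaining values of the antisymmetric part of $b'$ are chosen freely.
\end{proof}

Fix such a form. Since $b'-b$ is antisymmetric and vanishes on $\fl^\perp\times\fl^\perp$, there is a bilinear form $P$ with
\[
(b'-b)(\nu,\eta)=P(\nu,\eta)-P(\eta,\nu),\qquad P(\nu,\cdot)\in\fl .
\]
Put $Z'=Z+P$ and $\tilde s_\beta=s_\beta q^{P(T\beta-\beta,\beta)}$. Put $s'_\beta=\tilde s_\beta$ for $\beta\notin X$ and $s'_\beta=q_\beta^2\tilde s_\beta$ for $\beta\in X$. By (c), $\bT'=(T',\fk,Z',s')$ is a datum.

For $\beta\in X$ and $\nu\in\fl^\perp$ we have $b'(\nu,T\beta)=b(\nu,T\beta-\beta)+2(\nu,\beta)=0$. Hence, for $\alpha,\beta\in X$,
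\begin{equation}\label{inl}
b'(\cdot,T\beta)\in\fl,\qquad b'(T\alpha,T\beta)=b'(\alpha,T\beta)=b'(\alpha,\beta).
\end{equation}

\subsection{The solution}

\begin{theorem}[Explicit coboundary]\label{explicit}
Equation \eqref{strong} holds with $J=F_{\bT'}$ and
\begin{align*}
&M(\lambda)=M^-(\lambda)^{-1}\,q^{P(h,\lambda)}\,M^+(\lambda),\\
&M^+(\lambda)=\prod_{k\ge0}\ \prod_{\beta\in X}\exp_\beta\Big(e'_{T'^kT\beta}\;q^{b'(\lambda,T\beta)}\prod_{i=0}^{k-1}z'_{T'^iT\beta}(\lambda)\Big),\\
&M^-(\lambda)=\prod_{k\ge0}\ \prod_{\beta\in X}\exp_\beta\Big(f_{T^{-k}\beta}\;g_\beta(\lambda+h)\prod_{i=1}^{k}z_{T^{-i}\beta}(\lambda+h)\Big),
\end{align*}
where $g_\beta(\lambda)=\tilde s_\beta(q_\beta^{-2}-1)^{-1}q^{b'(\beta,\lambda)-P(\beta,\lambda-\beta)}$. Indices increase from left to right, and factors with an undefined root are omitted.

The product $M^+$ is finite. On each module, the product $M^-$ converges when the numbers $|q^{t_O(\lambda)}|$ are small enough for all cycles $O$. Its entries are rational functions of exponentials of linear forms in $\lambda$.
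\end{theorem}

\begin{proof}
We apply Theorem~\ref{gauss} with $\Sigma=\{(\lambda,\lambda|_\fk)\}\simeq\fl^*$. Write $S_\nu$ for the shift of $\lambda$ by $\nu$. Let $d$ act in weight $\nu$ by $d_\nu=S_{-\nu}q^{P(\nu,\lambda)}$. Then $d_\nu d_\eta=q^{P(\nu,\eta)}d_{\nu+\eta}$, that is,
\begin{equation}\label{dd}
\Delta(d)\,q^{Z'}=q^Zd_1d_2 .
\end{equation}
Since $\Delta(d)$ commutes with $\hR^0$, the element $d$ is a diagonal factor. One finds $d\,f'_\beta\,d^{-1}=f_\beta d_\beta^{-1}$, so $a_\beta=d_\beta^{-1}=S_\beta q^{-P(\beta,\lambda-\beta)}$.

For $\beta\in X$ put
\[
x_{T\beta}=q^{b'(\lambda,T\beta)},\qquad
y_\beta=S_\beta\,g_\beta(\lambda)=\frac{\tilde s_\beta}{q_\beta^{-2}-1}\,a_\beta\,q^{b'(\beta,\lambda)},
\]
and let all other $x_\alpha,y_\beta$ vanish. These are well defined by Lemma~\ref{form}(a) and \eqref{inl}. They lie in $A_{0,T\beta}$ and $A_{\beta,0}$ because $\beta|_\fk=0$. The relations \eqref{shift} follow from $d_\nu a_\beta d_\nu^{-1}=q^{(b'-b)(\beta,\nu)}a_\beta$.

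The $x_{T\beta}$ commute, and $y_\beta y_\alpha=q^{b(\alpha,\beta)-b'(\beta,\alpha)}y_\alpha y_\beta$. For $\beta<\alpha$ in $X$ we have $b'(\beta,\alpha)=b'(T\beta,T\alpha)=0$. So by \eqref{rule} the ordered products
\[
C^+=\prod_{\beta\in X}\exp_\beta(e'_{T\beta}x_{T\beta}),\qquad C^-=\prod_{\beta\in X}\exp_\beta(f_\beta y_\beta)
\]
are characters.

We now check \eqref{comm}. For $\beta\in\Gamma_1$ we have $b'(\beta,\cdot)+b'(\cdot,T\beta)=w_\beta-P(T\beta-\beta,\cdot)$, and therefore
\begin{equation}\label{az}
a_{T\beta}z_\beta(\lambda)=\tilde s_\beta\,a_\beta\,q^{b'(\beta,\lambda)+b'(\lambda,T\beta)} .
\end{equation}
For $\beta\in\Gamma_1\setminus X$ this equals $a_\beta z'_\beta$. So both sides of \eqref{comm} vanish unless $\beta\in X$ and $\alpha\in TX$. For $\beta,\gamma\in X$,
\[
[x_{T\gamma},y_\beta]=(q^{-b'(\beta,\gamma)}-1)\,y_\beta\,x_{T\gamma}.
\]
By Lemma~\ref{form}(b), this is \eqref{az} if $\gamma=\beta$, it is $-a_\beta z'_\beta$ if $\gamma=\beta^-$, and it is zero otherwise. This proves \eqref{comm}.

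Let $L^\pm$ correspond to $C^\pm$, and let $L=(L^-)^{-1}d\,L^+$. Then \eqref{G} holds, and by \eqref{dd} it can be rewritten as
\[
\Delta(L)\,F_{\bT'}(\lambda|_\fk)=F_\bT(\lambda-h_1-h_2)\,L_1L_2 .
\]
Let $S_h$ act by $S_\nu$ in weight $\nu$. The element $M=S_hL$ has entries in $\KK$, is invertible and commutes with $\fk$. Multiplying the last identity on the left by $S_{h_1+h_2}$ gives \eqref{strong}.

Finally $M=(M^-)^{-1}q^{P(h,\lambda)}M^+$ with $M^+=L^+$ and $M^-=S_hL^-S_h^{-1}$. This conjugation sends $v\,S_\delta\varphi(\lambda)$ to $v\,\varphi(\lambda+h)$ for $v\in U^-_{-\delta}$. For every $k$,
\[
L^\pm=C^\pm\,\Phi^\pm(C^\pm)\cdots(\Phi^\pm)^{k-1}(C^\pm)\cdot(\Phi^\pm)^k(L^\pm).
\]
No root of $TX$ lies in a cycle of $T'$, so $(\Phi^+)^k(C^+)=1$ for large $k$. The finite product then solves the equation which defines $L^+$. The proof of Lemma~\ref{unique} shows that the entries of $M^-$ are rational as stated. It also shows that $S_h(\Phi^-)^k(L^-)S_h^{-1}$ tends to $1$ on a given module when all $|q^{t_O(\lambda)}|$ are small.
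\end{proof}

\begin{rem}
For $\fg=sl(n+1)$, $T=\id_\Gamma$, $\fk=0$ and $X=\Gamma$, the triple $T'$ is the shift $\alpha_i\mapsto\alpha_{i-1}$. This is the Cremmer--Gervais case of \cite{BRT1}.
\end{rem}

\begin{rem}\label{cocycle}
We explain why every $F_\bT$ satisfies \eqref{qdce}. For an ESS datum this is \cite[Theorem 3.1]{ESS}. On given modules that theorem is an identity between rational functions of the $z_\alpha$ and of a root of $q$, so it holds at our value of $q$. Moreover, if \eqref{strong} holds and $F_\bT$ satisfies \eqref{qdce}, then $J$ satisfies it over $\fk$ \cite[\S2.1]{EN}.

Now let $\bT$ be any datum. By \eqref{datum2}, its form $b$ agrees with that of the ESS datum on $\fl_T^\perp\times\fl_T^\perp$. Apply Theorem~\ref{explicit} to the ESS datum with $X=\emptyset$, $\fk=\fl$ and $b'=b$. The resulting datum differs from $\bT$ only in the symmetric part of $Z$ and in the $s_\alpha$. A constant gauge $q^{p(h)}$, with $p$ a polynomial of degree at most two, corrects the former and rescales the $s_\alpha$ arbitrarily, except that their products over cycles are preserved. A translation of $\lambda$ corrects these products, since the $t_O$ are independent.
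\end{rem}

\section{Obstructions to the Quantum Dynamical coBoundary Problem}\label{secO}

\subsection{Gauss decomposition of $M(\lambda)M(\mu)^{-1}$}

Let $M$ solve the weak problem. We may assume that $M=1$ on $V_0$, after replacing $R'$ by $1$ whenever one leg is $V_0$. We use Section~\ref{secG} with
\[
\bT'=\bT,\qquad\Sigma=\{(\lambda,\mu)\in\fl^*\times\fl^*:\ \lambda|_\fk=\mu|_\fk\}.
\]
For an operator valued function $N$ on $\Sigma$ which commutes with $\fk$, let $[N]$ be obtained by multiplying the block from weight $\eta$ to weight $\nu$ on the left by $S_{(-\nu,-\eta)}$. With $G(\lambda)=\hF(\lambda)M_1(\lambda+h_2)M_2(\lambda)$, define
\[
L=[M(\lambda)M(\mu)^{-1}],\qquad\cL=[G(\lambda)G(\mu)^{-1}].
\]
Then
\begin{equation}\label{RLL}
\cL=\FF\,L_1L_2\,\hF(\mu)^{-1},\qquad R_Z\,\cL=\cL_{21}R_Z .
\end{equation}
The first identity is obtained by moving all shifts to the left. The second holds because \eqref{weak} reads $R_ZG=G_{21}R'$, and $R'$ takes the same value at $\lambda$ and $\mu$. The unknown $R'$ has now disappeared.

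For $a=S_{(\nu,\nu)}\varphi$ and $c\in\mathbb C$, write $a\equiv c$ if $\varphi$ is holomorphic at generic points of the diagonal $\lambda=\mu$ and equals $c$ there. This relation is multiplicative. Between weights with the same restriction to $\fl$, the entries of $L$ and $\cL$ are $\equiv$ those of the identity. In particular $\ell_\Lambda=\xi_\Lambda Lv_\Lambda\equiv1$, so $\ell_\Lambda$ is invertible.

\begin{lemma}[Extreme rows and columns]\label{rows}
There are $L^\pm\in\cN^\pm$ with constant term $1$ such that, for all $\Lambda$,
\begin{align}
&\xi_\Lambda L=\ell_\Lambda\,\xi_\Lambda L^+,&&Lv_\Lambda=(L^-)^{-1}v_\Lambda\,\ell_\Lambda,\label{row1}\\
&(\id\otimes\xi_\Lambda)\,Q^+=\ell_\Lambda^{-1}L^+\ell_\Lambda\otimes\xi_\Lambda,&&
Q^-(v_\Lambda\otimes\id)=v_\Lambda\otimes\ell_\Lambda L^-\ell_\Lambda^{-1}.\label{row2}
\end{align}
\end{lemma}

\begin{proof}
Write $\xi,v,\ell$ for the objects attached to $\Lambda$, and $\xi',v',\ell'$ for those of $\Lambda'$. By \eqref{RLL}, $\cL$ commutes with $(R_Z)_{21}R_Z$. By (F3), the covector $(\xi\otimes\xi')\cL$ vanishes on all components other than $V_{\Lambda+\Lambda'}$. By \eqref{tri} its value on $v\otimes v'$ is $\ell\ell'$. So (F2) gives an element $u=u_{\Lambda,\Lambda'}\in\cN^+$ with constant term $1$ such that
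\[
(\xi\otimes\xi')\,\cL=\ell\ell'\,(\xi\otimes\xi')\,\Delta_Z(u).
\]
The covector $\xi\otimes\xi'$ is an eigenvector of $R_Z$. Hence \eqref{RLL} shows that $\ell\ell'=\ell'\ell$ and that the same $u$ serves for the pair $(\Lambda',\Lambda)$. Evaluating both identities on the highest vector of the first leg, and using \eqref{tri}, we get
\[
\xi'L=\ell'\xi'u,\qquad\xi L=\ell\,\xi u .
\]
By (F2), if one of the two weights is large, the part of $u_{\Lambda,\Lambda'}$ of a given height does not depend on the other weight. So this part is the same for all pairs containing a large weight. These stable parts define $L^+$, and $\xi L=\ell\,\xi L^+$.

Computing $(\xi'\otimes\xi)\,\cL\,\hF(\mu)$ in two ways now gives
\[
(\xi'\otimes\xi)\,\Delta_Z(u)\,\hF(\mu)\,(L_2^+)^{-1}=\xi'\ell^{-1}L^+\ell\otimes\xi .
\]
Fix $\Lambda$ and a height, and take $\Lambda'$ large. Then $u$ may be replaced by $L^+$, and $\xi'$ may be cancelled by (F2), since the first legs lie in $U^+$. This is the first identity of \eqref{row2}.

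For columns, the same argument gives $\cL(v\otimes v')=\Delta_Z(u)^{-1}(v\otimes v')\,\ell\ell'$ with $u\in\cN^-$ serving for both orders. Pairing with the highest covector of the second leg gives $Lv=u^{-1}v\,\ell$ and $Lv'=u^{-1}v'\ell'$. This defines $L^-$ and proves \eqref{row1}. Comparing with \eqref{RLL}, we obtain $Q^-\ell\,(L_2^-)^{-1}(v\otimes v')=(v\otimes v')\,\ell$ in any given height, for large $\Lambda'$. Cancelling $v'$ gives the second identity of \eqref{row2}.
\end{proof}

\begin{lemma}[The middle factor]\label{middle}
The element $d=L^-L\,(L^+)^{-1}$ is a diagonal factor, and \eqref{G} holds. The $a_\alpha$ commute with each other, and $a_\alpha\equiv1$.
\end{lemma}

\begin{proof}
Call an element \emph{triangular} if its first leg has weights in $\mathbb N\Gamma$ and its second leg has weights in $-\mathbb N\Gamma$.

\emph{Step 1: $Q^\pm$ are triangular.} Consider the series $\sum u\otimes y$ such that $\xi_\Lambda y\in A\,\xi_\Lambda$ for all $\Lambda$. They form an algebra stable under $\Phi^+$. It contains $\hR$, and it contains $Q^+$ by \eqref{row2}. By \eqref{Q} it contains $Y^+$. In view of (F2) and the form of $Y^+$, the second leg of $Y^+$ has weight zero. Lemma~\ref{unique}, applied to \eqref{Q}, shows that $Q^+$ is triangular. The same argument with $v_\Lambda$ in the first leg applies to $Q^-$. The components of weights $(0,0)$ of $Q^\pm$ are $1$.

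\emph{Step 2: $d$ has weight zero.} Put
\[
\cD=\Delta_Z(L^-)\,\cL\,\Delta_Z(L^+)^{-1}=Q^-\,d_1L_1^+\,(L_2^-)^{-1}d_2\,(Q^+)^{-1}.
\]
By \eqref{RLL}, both $R_Z$ and $(R_Z)_{21}^{-1}$ intertwine $\cD$ with $\cD_{21}$. By \eqref{row1}, $\xi_\Lambda d=\ell_\Lambda\xi_\Lambda$ and $dv_\Lambda=v_\Lambda\ell_\Lambda$. With \eqref{row2} this gives
\[
\cD\,(v_\Lambda\otimes\id)=v_\Lambda\otimes\ell_\Lambda d,\qquad(\id\otimes\xi_\Lambda)\,\cD=d\,\ell_\Lambda\otimes\xi_\Lambda .
\]
In the two intertwining relations, take the entry of the first leg between $\xi_\Lambda$ and $v_\Lambda$:
\[
q^{b(\Lambda,h)}\ell_\Lambda d=d\,\ell_\Lambda q^{b(\Lambda,h)},\qquad
q^{-b(h,\Lambda)}\ell_\Lambda d=d\,\ell_\Lambda q^{-b(h,\Lambda)}.
\]
So $d$ commutes with $q^{2(\Lambda,h)}$ for all $\Lambda$, and it has weight zero.

\emph{Step 3: $\cD=d_1d_2$.} By the first two steps, $\cD$ is triangular, with component $d_1d_2$ in weights $(0,0)$. The element $\cD_{21}=R_Z\cD R_Z^{-1}$ is also triangular. Hence $\cD=d_1d_2$ and $R_Zd_1d_2=d_2d_1R_Z$. The component of weights $(0,0)$ of this relation shows that all entries of $d$ commute. Then $\hR$ commutes with $d_1d_2$.

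\emph{Step 4.} Define $a_\alpha$ by $d\,f_\alpha v_\rho=f_\alpha v_\rho\,\ell_\rho a_\alpha$. By Step 3, $(e_\alpha d)_1(f_\alpha d)_2=(d\,e_\alpha)_1(d\,f_\alpha)_2$. Applying the second leg to $v_\rho$ gives $e_\alpha d=d\,e_\alpha a_\alpha$. A vector of $V_\Lambda$ below the top is determined by its images under the $e_\alpha$. So, by induction on the height, $d$ acts on the space of weight $\Lambda-\sum n_\alpha\alpha$ by $\ell_\Lambda\prod a_\alpha^{n_\alpha}$.

In $V_\rho\otimes V_\rho$ take a highest vector $v$ and a highest covector $\xi$ of the component $V_{2\rho-\alpha}$, with $\xi(v)=1$. Then $\ell_\rho^2a_\alpha=\xi\cD v=\xi\cL v\equiv1$, so $a_\alpha\equiv1$. In particular $d$ is invertible. It is therefore a diagonal factor, the $a_\alpha$ are the coefficients of $\cR$, and $\cD=d_1d_2$ is \eqref{G}.
\end{proof}

\subsection{End of the proof of Theorem~\ref{main}}

By Lemma~\ref{middle} and Theorem~\ref{gauss}, $C^+$ is a character and \eqref{shift}, \eqref{comm} hold. For $\beta\in\Gamma_1$ put
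\[
E_\beta=x_{T\beta},\quad\kappa_\beta=a_\beta z_\beta(\mu),\quad
k_\beta=a_\beta^{-1}a_{T\beta}\,q^{w_\beta(\lambda-\mu)},\quad
\tau_\beta=(1-q_\beta^2)\,\kappa_\beta^{-1}y_\beta E_\beta .
\]
Since $T\beta$ and $\beta$ agree on $\fl$, the elements $k_\beta$ and $\tau_\beta$ lie in $\KK$. Also $\kappa_\beta k_\beta=a_{T\beta}z_\beta(\lambda)$. For $\alpha,\beta\in\Gamma_1$, the relations \eqref{shift} and \eqref{comm} give
\begin{equation}\label{uq}
[E_\alpha,y_\beta]=\delta_{\alpha\beta}\,\kappa_\beta(k_\beta-1),\quad
\kappa_\beta E_\alpha=q^{-b(T\alpha,T\beta)}E_\alpha\kappa_\beta,\quad
k_\beta E_\alpha=q^{2(\alpha,\beta)}E_\alpha k_\beta .
\end{equation}
We show that $X=\{\beta\in\Gamma_1:k_\beta\ne1\}$ satisfies (iii).

\emph{Cycles.} For a cycle $O$ we have $\prod_{\beta\in O}k_\beta=q^{2t_O(\lambda-\mu)}$. If $O$ misses $X$, this function is $1$ on $\Sigma$, which means that $t_O\in\fk$.

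\emph{Components and independence.} Let $\alpha\in X$. By \eqref{uq}, $E_\alpha$ and $y_\alpha$ are nonzero. So $A_{0,\alpha}\ne0$, that is, $\alpha|_\fk=0$. The automorphism $\sigma_\alpha\varphi=E_\alpha^{-1}\varphi E_\alpha$ of $\KK$ is $\varphi\mapsto\varphi(\lambda,\mu-\alpha)$, and
\begin{equation}\label{n1}
\sigma_\alpha k_\beta=q^{2(\alpha,\beta)}k_\beta\qquad(\beta\in\Gamma_1).
\end{equation}
Thus every neighbour of $\alpha$ in $\Gamma_1$ lies in $X$, and $X$ is a union of components of $\Gamma_1$. If $\gamma=\sum_{\alpha\in X}n_\alpha\alpha$ has integer coefficients and vanishes on $\fl$, then $\prod\sigma_\alpha^{n_\alpha}=\id$. By \eqref{n1}, $\gamma$ is orthogonal to $X$, so $\gamma=0$. As $\fl$ is rational, the roots of $X$ are linearly independent on $\fl$.

\emph{Equations for $\tau_\beta$.} Let $\alpha\ne\beta$ lie in $X$. Writing $E_\beta y_\beta=E_\beta(y_\beta E_\beta)E_\beta^{-1}$ in \eqref{uq} gives $q_\beta^2\sigma_\beta^{-1}\tau_\beta-\tau_\beta=(1-q_\beta^2)(k_\beta-1)$. By \eqref{n1} this means that
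\begin{equation}\label{n2}
\tau_\beta=1+c_\beta+q_\beta^2k_\beta\quad\text{with}\quad\sigma_\beta c_\beta=q_\beta^2c_\beta .
\end{equation}
The elements $E_\alpha,E_\beta$ satisfy \eqref{serre} for the roots $T\alpha,T\beta$. Multiply this relation on the left by $y_\beta$, which commutes with $E_\alpha$, and move all $E_\alpha$ to the left. We obtain
\begin{equation}\label{n3}
\sum_{k=0}^n(-1)^k\begin{bmatrix}n\\k\end{bmatrix}_{q_\alpha}q^{-k(\alpha,\beta)}\sigma_\alpha^k\,\tau_\beta
=\prod_{k=0}^{n-1}(1-q_\alpha^{2k}\sigma_\alpha)\,\tau_\beta=0 .
\end{equation}
For the same reason,
\[
E_\beta^{-1}E_\alpha^{-1}E_\beta E_\alpha=(y_\beta E_\beta)^{-1}E_\alpha^{-1}(y_\beta E_\beta)E_\alpha
=q^{-b(T\alpha,T\beta)}\sigma_\alpha(\tau_\beta)/\tau_\beta .
\]
Exchanging $\alpha$ and $\beta$ inverts the left side, so
\begin{equation}\label{n4}
\sigma_\alpha(\tau_\beta)\,\sigma_\beta(\tau_\alpha)=q^{2(\alpha,\beta)}\tau_\alpha\tau_\beta .
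\end{equation}

\emph{Values on the diagonal.} Lemma~\ref{middle} gives $k_\beta\equiv1$. We claim that $\tau_\beta\equiv0$. Let $\hat x_\gamma,\hat y_\gamma$ be the coefficients of $e_\gamma$ in $L^+$ and of $f_\gamma$ in $L^-$. The entry of $L=(L^-)^{-1}d\,L^+$ from $f_{\gamma'}v_\rho$ to $f_\gamma v_\rho$ is $\delta_{\gamma\gamma'}\ell_\rho a_\gamma-c\,\hat y_\gamma\ell_\rho\hat x_{\gamma'}$ with a constant $c\ne0$. Hence $\hat y_\gamma\ell_\rho\hat x_{\gamma'}\equiv0$ for $\gamma,\gamma'\in\{\beta,T\beta\}$. Now
\[
E_\beta=\hat x_{T\beta}-\hat x_\beta z_\beta(\mu),\qquad y_\beta=\hat y_\beta-\hat y_{T\beta}z_\beta(\lambda),
\]
so $y_\beta\ell_\rho E_\beta\equiv0$. By \eqref{shift}, $\ell_\rho$ commutes with $y_\beta$ up to a constant. The claim follows, and \eqref{n2} gives $c_\beta\equiv-(1+q_\beta^2)$.

\emph{Type $A$.} Suppose that a component of $X$ is not of type $A$. By Lemma~\ref{newton} of the Appendix, it contains a root $\beta$ with $c_\beta=0$ or $c_\beta^2=q_\beta(1+q_\beta)^2k_\beta$. On the diagonal this gives $1+q_\beta^2=0$ or
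\[
0=(1+q_\beta^2)^2-q_\beta(1+q_\beta)^2=(q_\beta-1)(q_\beta^3-1).
\]
Both are impossible, since $q$ is not a root of unity. So $X$ is admissible, and Theorem~\ref{main} is proved.\qed

\section{Conclusion}

Theorem~\ref{main} decides the coboundary problem, and all its partial versions, for the cocycle of every generalized Belavin--Drinfeld triple. The proof also accounts for the role of type $A$. A solution makes the quantum group of $X$ act by scalar difference operators which degenerate on the diagonal $\lambda=\mu$, and this is possible only in type $A$.

Three questions are not settled here. We have not described all solutions $(M,J)$ when one exists. For an irrational base, condition (iii) is still sufficient, but Section~\ref{secO} gives only independence over $\mathbb Z$. Finally, we have not considered non abelian bases, which are also proposed in \cite{BRT1}.

\section{Appendix: a lemma on Newton polytopes}

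Equation \eqref{n4} is the consistency equation of twisted generalized Weyl algebras \cite{MT}. Similar systems are solved in the study of multiplicity-free weight modules, see for instance \cite{Li}. We give a direct proof of what we need.

\begin{lemma}\label{newton}
Let $X\subset\Gamma$ be connected. Let $\sigma_\alpha$ $(\alpha\in X)$ be commuting $\mathbb C$-linear automorphisms of a field $\KK$, and let $k_\beta,\tau_\beta\in\KK^\times$ $(\beta\in X)$ satisfy \eqref{n1}--\eqref{n4}. If $X$ is not of type $A$, then for some $\beta\in X$ we have $c_\beta=0$ or $c_\beta^2=q_\beta(1+q_\beta)^2k_\beta$.
\end{lemma}

\begin{proof}
Say that $\varphi\in\KK$ has weight $\chi\in\mathbb QX$ if $(\chi,\alpha)\in\mathbb Z$ and $\sigma_\alpha\varphi=q^{(\chi,\alpha)}\varphi$ for all $\alpha\in X$. Such elements span a graded domain $\mathcal K$. By \eqref{n1}--\eqref{n3}, $\tau_\beta\in\mathcal K$. Let $\Pi_\beta$ be the convex hull of its weights. By \eqref{n2}, these weights are $0$, $2\beta$, and possibly some $\chi$ with $(\chi,\beta)=(\beta,\beta)$.

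\emph{Step 1: edges.} For a generic linear form, let $\chi_\alpha$ be the vertex of $\Pi_\alpha$ at which it is maximal. The leading term of \eqref{n4} gives
\begin{equation}\label{vert}
(\chi_\alpha,\alpha')+(\chi_{\alpha'},\alpha)=2(\alpha,\alpha')\qquad(\alpha\ne\alpha').
\end{equation}
Let $\varepsilon$ be the vector of an edge of $\Pi_\beta$, where a segment counts as its own edge. Take a linear form which is generic among those maximal on this edge. On each $\Pi_\alpha$ it is maximal along a point or a segment with vector $m_\alpha\varepsilon$, where $m_\alpha\ge0$ is rational and $m_\beta=1$. Perturb the form to either side and subtract the two relations \eqref{vert}. This gives $m_\alpha(\varepsilon,\alpha')+m_{\alpha'}(\varepsilon,\alpha)=0$ for $\alpha\ne\alpha'$. In particular
\begin{equation}\label{edge}
(\varepsilon,\alpha)=-m_\alpha(\varepsilon,\beta)\qquad(\alpha\ne\beta).
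\end{equation}
As $\varepsilon\ne0$, we get $(\varepsilon,\beta)\ne0$. Then $m_\alpha m_{\alpha'}=0$ whenever $\alpha,\alpha',\beta$ are distinct. So $(\varepsilon,\alpha)\ne0$ for at most one $\alpha\ne\beta$.

There is a path of edges of $\Pi_\beta$ from $0$ to $2\beta$ along which $(\cdot,\beta)$ increases. It has at most two edges. Hence $\beta$ has at most two neighbours, and $X$ is a chain. Since $X$ is not of type $A$, it has a multiple bond. The hypotheses pass to subdiagrams, so we may assume that $X=\{\alpha,\beta\}$ is this bond.

\emph{Step 2: each $\Pi_\beta$ is a segment or a parallelogram.} The ring $\mathcal K$ is now a Laurent polynomial ring in two variables over its field of elements of weight zero, so it is factorial. Let $\pi$ be an irreducible factor of $\tau_\beta$. Suppose that the ideals $(\sigma_\alpha^i\sigma_\beta^j\pi)$, for $(i,j)\in\mathbb Z^2$, are all distinct. Let $D_\beta(s,t)$ and $D_\alpha(s,t)$ be the Laurent polynomials whose coefficients of $s^it^j$ are the multiplicities of $\sigma_\alpha^i\sigma_\beta^j\pi$ in $\tau_\beta$ and $\tau_\alpha$. By \eqref{n4}, $(s-1)D_\beta+(t-1)D_\alpha=0$. So $D_\beta(s,1)=0$, which is impossible for a nonzero polynomial with nonnegative coefficients.

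Therefore $\sigma_\alpha^i\sigma_\beta^j$ fixes the ideal $(\pi)$ for some $(i,j)\ne(0,0)$. It preserves the weights of $\pi$, so it multiplies $\pi$ by an element of weight zero. Then $(\chi,i\alpha+j\beta)$ is constant on the weights $\chi$ of $\pi$, and these lie on a line. Thus $\Pi_\beta$ is a Minkowski sum of segments. It has at most four vertices, which proves the claim. The same holds for $\Pi_\alpha$.

\emph{Step 3: conclusion.} Put $n_\beta=2$ if $\Pi_\beta$ is a segment and $n_\beta=1$ otherwise, and define $n_\alpha$ likewise. Every edge $\varepsilon$ of $\Pi_\beta$ has $|(\varepsilon,\beta)|=n_\beta(\beta,\beta)$. Some edge has $(\varepsilon,\alpha)\ne0$, and then $m_\alpha\varepsilon$ is an edge of $\Pi_\alpha$. By \eqref{edge},
\[
n_\alpha(\alpha,\alpha)=m_\alpha^2\,n_\beta(\beta,\beta).
\]
As $m_\alpha$ is rational, the bond is double and $n_\alpha\ne n_\beta$.

Name the roots so that $\Pi_\beta$ is the segment. Then $c_\beta$ has weight $\beta$. The parallelogram $\Pi_\alpha$ has a side through $0$ parallel to $\beta$. The part of $\tau_\alpha$ on this side is $1+g$, where $g\ne0$ has weight $-2\beta$ if $\alpha$ is long and $-\beta$ if $\alpha$ is short. Put $r=q^{-(\alpha,\beta)}$. In both cases $\sigma_\beta g=r^{-2}g$, and the part of \eqref{n4} on the line $\mathbb Q\beta$ is
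\[
(r^2+r\,c_\beta+q_\beta^2k_\beta)(r^2+g)=r^2(1+c_\beta+q_\beta^2k_\beta)(1+g).
\]
If $\alpha$ is long, the terms of weight $\beta$ give $r^3c_\beta=r^2c_\beta$, so $c_\beta=0$. If $\alpha$ is short, then $r=q_\beta$. The terms of weight $\beta$ give $c_\beta=(1+r)k_\beta g$, and those of weight $0$ give $c_\beta g=r(1+r)$. Hence $c_\beta^2=r(1+r)^2k_\beta$.
\end{proof}

\end{document}
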